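\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{main-comm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{obs}[thm]{Observations}
\newtheorem{cmt}[thm]{Comment}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sc}{C_\ast\mathcal S^c}
\newcommand{\HC}{\overline{HC^*}(A;A)}

\begin{document}

\title[On the Action of Sullivan Chord Diagrams]
{On the action of Sullivan chord diagrams on Hochschild cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a symmetric Frobenius algebra over a field. We give a short
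proof of the theorem of Tradler and Zeinalian that cyclic Sullivan
chord diagrams act on the normalized Hochschild cochains of $A$. The
operation of a diagram is factored into three maps, which cut,
reconnect, and join copies of the bar resolution. The middle map is
natural in arbitrary bimodules, and this reduces the theorem to
identities about cutting and concatenating words. For commutative $A$,
the same proof covers diagrams with twisted chords.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the operations which Sullivan chord diagrams
induce on Hochschild cochains. These diagrams come from String
Topology, where they label operations on the homology of a free loop
space; see \cite{CS}, \cite{CG}. On the algebraic side, the cyclic
Deligne conjecture asks for an action of chains on the framed little
discs on the Hochschild cochains of an algebra with an invariant inner
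product. Kaufmann \cite{Ka1} proved it using cacti. Tradler and
Zeinalian \cite[Theorem 3.3]{TZ} obtained an action of diagrams of
every genus, with any number of inputs and outputs. Our purpose is to
give a simpler proof of their result.

\begin{thmA}
Suppose that $A$ is a unital associative algebra of finite dimension,
carrying a non-degenerate invariant inner product. Then the PROP $\Sc$
of cyclic Sullivan chord diagrams acts on the normalized Hochschild
cochain complex $\HC$.
\end{thmA}

Several proofs are known. In \cite{TZ} the operations are written out
on tensors, and the terms of the Hochschild differential are sorted
and cancelled according to their position in the diagram; see
\cite{Ab} for the formulas on chains. Kaufmann \cite{Ka2}, \cite{Ka3}
discretizes a cell model of arc systems and evaluates correlation
functions on it. Wahl and Westerland \cite[Theorem 6.7]{WW} deduce the
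result from a general theorem on PROPs with $A_\infty$ multiplication.
To apply that theorem, they regard $A$ as an open topological field
theory, and identify complexes of diagrams with iterated Hochschild
complexes of the open cobordism category. This point of view is
developed further in \cite{W} and \cite{BSZ}.

We work with the dual operation on Hochschild chains, and write it as
\[ \Phi(s)=J_s\,R_s\,D_s . \]
Every arc on an input circle of the diagram $s$ carries a copy of the
bar resolution. The map $D_s$ cuts chains into one piece for each arc,
$R_s$ reconnects the pieces along the chords, and $J_s$ concatenates
them. The point is that $R_s$, which contains all the information
about the chords and the inner product, is defined for
\emph{arbitrary} complexes of bimodules on the arcs, and is natural in
them. It therefore commutes with the differential, with cutting, and
with concatenation. What remains to be checked takes place on an
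interval and involves no chords; this is Lemma \ref{words}. Thus we
need neither cancellations along a diagram nor any theory of
cobordism categories. The signs come from the fact that concatenation
has degree one.

Adding the reversal of words to the argument gives the second theorem
of \cite{TZ} as well.

\begin{thmB}
If, in addition, $A$ is commutative, then the action extends to the
PROP $C_\ast\mathcal S$ of all Sullivan chord diagrams.
\end{thmB}

The ingredients have been used before. Negron and Witherspoon
\cite[Section 2]{NW} express Gerstenhaber's circle product through the
same cutting and concatenation maps, and prove the case $p=1$ of Lemma
\ref{words}(ii). Kaledin \cite{Kal} and Volkov \cite[Section 7]{V}
describe Connes' operator in similar terms. Lemma \ref{words}(iii) is
an iterate of the infinitesimal bialgebra relation of Joni and Rota
\cite{JR}. Circles labelled by bimodules occur in lattice field
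theories with defects \cite{DKR}, and our treatment of chord
contraction is the usual one for state sums. What we add is the
factorization for a general diagram, and the use of its naturality to
prove the theorems.

\section{Cyclic Sullivan Chord Diagrams}\label{diagrams}

We begin by recalling the PROP of \cite[Section 2]{TZ} in the language
of ribbon graphs; compare \cite[Section 2.10]{WW}. We work over a
field $\Bbbk$ of any characteristic, and use the Koszul sign rule
throughout.

A ribbon graph is a finite graph with a cyclic order, drawn clockwise,
on the edge ends at each vertex. It thickens to an oriented surface. A
\emph{cyclic Sullivan chord diagram} $s$ is a ribbon graph whose
boundary components are divided into $k$ numbered \emph{input circles}
and $l$ numbered \emph{output circles}, marked as described below. The
input circles are disjointly embedded in the graph, and every
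component of the graph contains at least one. We draw them clockwise,
with all other edges on the outside. The edges on the input circles
are called \emph{arcs}, the other edges \emph{chords}, and the
vertices off the input circles \emph{inner}.

An output circle runs alternately along edges and through
\emph{corners}, by which we mean the sectors between consecutive edge
ends, outside the input circles. It passes through the corners
clockwise. Thus every arc is traversed exactly once by the output
circles, in its own direction. Each output circle has one \emph{marked
corner}, and each input circle has one \emph{base vertex}.

The remaining vertices on the input circles are called \emph{free},
and their number $|s|$ is the dimension of $s$. A free vertex is
\emph{bare} if it has no chord end and no marked corner. The
\emph{standard order} lists the free vertices circle by circle,
clockwise from the base vertex.

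\begin{defn}[Cyclic Sullivan Chord Diagrams]\label{def-S}
The graded vector space $\Sc(k,l)$ is spanned by the isomorphism
classes of such diagrams with an ordering of the free vertices,
subject to three relations.
\begin{itemize}
\item[(a)] Reordering the free vertices multiplies a diagram by the
sign of the permutation.
\item[(b)] A diagram with a bare vertex is zero.
\item[(c)] A chord which joins an inner vertex to a different vertex
may be contracted.
\end{itemize}
\end{defn}

Suppose that the $i^{th}$ input circle of $s$ has $p_i$ free vertices,
and let $e_{i0},\dots,e_{ip_i}$ be its arcs, starting from the base
vertex. Write $s/e$ for the result of collapsing an edge $e$. With all
diagrams in standard order, the boundary operator is
\begin{equation}\label{boundary}
\partial s=\sum_{i:\,p_i>0}\ \sum_{j=0}^{p_i}
(-1)^{p_1+\dots+p_{i-1}+j}\; s/e_{ij}.
\end{equation}

For diagrams $s\in\Sc(k,l)$ and $s'\in\Sc(m,k)$, a \emph{gluing} $t$
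is obtained by laying the $i^{th}$ input circle of $s$ along the
$i^{th}$ output circle of $s'$, for every $i$. The corners and chord
ends at the base vertex take the place of the marked corner of $s'$.
The free vertices are placed, in their order, at distinct interior
points of arcs of $s'$, and bring their corners and chord ends along.
The diagram $t$ has the inputs of $s'$ and the outputs of $s$. Its
free vertices are ordered with those of $s$ before those of $s'$. The
composition is the sum over all placements, up to isotopy,
\begin{equation}\label{composition}
s\circ s'=\sum_t t .
\end{equation}
If an output circle of $s'$ contains no arc, there are no gluings
unless the corresponding input circle of $s$ has a single arc, and
that arc then disappears.

The tensor product is disjoint union. Permutations are represented by
diagrams with neither chords nor free vertices.

\begin{cmt}
In \cite{TZ} the word chord refers to a whole tree of our chords, and
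output marks and chord ends are allowed to slide along such trees.
These slides follow from (c): subdivide the edge in question by an
inner vertex carrying the sliding object, and contract either half.
Relation (b), together with the use of interior points in
\eqref{composition}, is the rule of \cite{TZ} that composites of too
small a dimension vanish.

Signs are described only briefly in \cite{TZ}. Ours are the usual
orientation signs for a product of simplices, and they agree with the
examples of a boundary and of a composition displayed there.
Alternating the signs in \eqref{boundary} over all arcs consecutively
would amount to rescaling $s$ by $(-1)^{\sum(i-1)p_i}$. The proof
below uses only the definitions just given; it makes no use of the
fact that they satisfy the PROP axioms.
\end{cmt}

\section{The Associative Case}\label{associative}

Let $A$ be a unital associative algebra of finite dimension. An
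invariant inner product on $A$ is a form $(a,b)\mapsto\tr(ab)$, where
$\tr:A\to\Bbbk$ is linear and $\tr(ab)=\tr(ba)$. Assume that it is
non-degenerate, and let $u_r$ and $u^r$ be dual bases. The tensor
$\sum_r u_r\otimes u^r$ is symmetric, and
\begin{equation}\label{casimir}
\sum_r u_r\tr(au^r)=a,\qquad\quad
\sum_r au_r\otimes u^r=\sum_r u_r\otimes u^ra .
\end{equation}
Indeed, both sides of the second identity equal
$\sum_{r,n}\tr(u^nau_r)\,u_n\otimes u^r$.

\begin{defn}[Normalized Hochschild Complexes]
Put $\bar A=A/\Bbbk1$. The normalized \emph{bar resolution} is the
complex of $A$-bimodules
$B=\bigoplus_{n\geq0}A\otimes\bar A^{\otimes n}\otimes A$. It is
spanned in degree $n$ by the words $a_0[a_1|\dots|a_n]a_{n+1}$. For
$n\geq 1$ its differential is $d=\sum_{j=0}^n(-1)^jd_j$, where $d_j$
multiplies $a_j$ with $a_{j+1}$. The normalized Hochschild \emph{chain
complex} is $C=B/[A,B]$, which is spanned by the words
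$a_0[a_1|\dots|a_n]$. The normalized Hochschild \emph{cochain complex}
$\HC$ consists of the bimodule maps $f:B\to A$, with
$\delta f=f\circ d$. Its $n$-cochains form the space
$\Hom(\bar A^{\otimes n},A)$, placed in homological degree $-n$.
\end{defn}

An \emph{action} of $\Sc$ on a complex $V$ is a family of graded
linear maps $\alpha:\Sc(k,l)\to\Hom(V^{\otimes k},V^{\otimes l})$
compatible with differentials, compositions, tensor products, and
permutations.

\begin{thm}\label{main}
Suppose that $A$ is a unital associative algebra of finite dimension,
carrying a non-degenerate invariant inner product. Then the PROP $\Sc$
of cyclic Sullivan chord diagrams acts on the normalized Hochschild
cochain complex $\HC$.
\end{thm}

Passing to homology gives the following, which is the source of the
Frobenius and $BV$ structures discussed in \cite{TZ}.

\begin{cor}
The homology of $\Sc$ acts on the Hochschild cohomology of $A$.
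\end{cor}

We need two lemmas. The first is about words. Write $B^q$ for the
$q^{th}$ tensor power of $B$ over $A$, with $B^0=A$. Define bimodule
maps $\eps:B\to A$, $\Delta:B\to B^2$, and $\mu:B^2\to B$, of degrees
$0$, $0$, and $1$, by
\begin{align*}
\eps([\,])&=1,\qquad \eps=0\text{ in positive degrees},\\
\Delta[a_1|\dots|a_n]&=\sum_{j=0}^n\,[a_1|\dots|a_j]\otimes
[a_{j+1}|\dots|a_n],\\
\mu\big([a_1|\dots|a_m]\,b\otimes[c_1|\dots|c_n]\big)
&=(-1)^m\,[a_1|\dots|a_m|b|c_1|\dots|c_n].
\end{align*}
The map $\Delta$ is the usual coassociative diagonal, with counit
$\eps$. Both are chain maps: in $d\Delta$ the two terms with $a_j$ at
the tensor sign cancel, and the rest is $\Delta d$. Let
$\Delta^{(q)}:B\to B^q$ be the iterate which cuts a word into $q$
pieces, with $\Delta^{(1)}=id$ and $\Delta^{(0)}=\eps$.

Picture $B^{p+1}$ as an interval divided by points $v_1<\dots<v_p$
into parts numbered $0,\dots,p$. Let $\eps_j$ denote $\eps$ applied to
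the $j^{th}$ part, and let $\mu_v$ denote $\mu$ applied at the point
$v$. By the Koszul rule, $\mu_v$ moves the letter standing at $v$
inside the brackets, with a factor $-1$ for each bracketed letter to
its left. Hence
\begin{equation}\label{anti}
\mu_v\mu_{w}=-\mu_{w}\mu_v\qquad\text{for }v\neq w.
\end{equation}
Put $\mu^{(p)}=\mu_{v_1}\cdots\mu_{v_p}:B^{p+1}\to B$.

\begin{lem}\label{words}\
\begin{itemize}
\item[(i)] $\mu\Delta=0$ and $\eps\mu=0$.
\item[(ii)] For $p\geq1$, we have
$[d,\mu^{(p)}]=\sum_{j=0}^p(-1)^j\mu^{(p-1)}\eps_j$.
\item[(iii)] For $q\geq1$, we have
\[ \Delta^{(q)}\mu^{(p)}=\sum\mu_{v_1}\cdots\mu_{v_p}\,
\big(\Delta^{(q_0)}\otimes\dots\otimes\Delta^{(q_p)}\big). \]
The sum is over the shuffles of $v_1,\dots,v_p$ with $q-1$ cutting
points, and $q_j-1$ is the number of cutting points in the $j^{th}$
part.
\end{itemize}
\end{lem}

\begin{proof}
(i) Each term of $\mu\Delta$ has the letter $1$ inside the brackets,
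and the image of $\mu$ lies in positive degrees.

(ii) Let $x$ have degree $m$, and write
$\mu(x\otimes y)=(-1)^mx\cdot y$. Separating the first $m+1$ terms of
$d(x\cdot y)$ from the others gives
\[ d(x\cdot y)=dx\cdot y+\eps(x)y-(-1)^m\big(x\cdot dy+x\eps(y)\big). \]
Since $\mu d(x\otimes y)=-(-1)^m dx\cdot y+x\cdot dy$, we get
$[d,\mu]=\eps_0-\eps_1$. For $p>1$ we have
$\mu^{(p)}=\mu(id\otimes\mu^{(p-1)})$ and $\eps\mu^{(p-1)}=0$, so that
\[ [d,\mu^{(p)}]=\mu^{(p-1)}\eps_0
-\mu\big(id\otimes[d,\mu^{(p-1)}]\big). \]
The formula follows by induction.

(iii) The map $\mu^{(p)}$ joins $p+1$ words, putting one letter between
each two. A term of $\Delta^{(q)}$ then selects $q-1$ gaps of the
result, counting its two ends as gaps and allowing repetitions. Each
gap belongs to exactly one of the original words, so the same cuts may
be made before joining. The signs agree, because a cut does not change
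the number of bracketed letters to the left of any $v_j$.
\end{proof}

The second lemma is about arbitrary bimodules. A \emph{necklace} $N$
is a finite union of oriented circles, each divided into one or more
segments, with a complex of $A$-bimodules labelling each segment. The
point where a segment $x$ ends and a segment $y$ begins is the
\emph{joint} $x|y$. Let $\langle N\rangle$ be the tensor product of
the labels over $\Bbbk$, modulo the relations which identify the right
action on $x$ with the left action on $y$, at every joint $x|y$. A
circle with the single label $B$ gives $C$.

Merging adjacent segments labelled $M$ and $M'$ into one labelled
$M\otimes_AM'$ does not change $\langle N\rangle$. In particular,
segments labelled $A$ may be inserted or absorbed, and we do so
without further mention.

\begin{lem}\label{switch}
Let $N'$ be obtained from $N$ by replacing two distinct joints $x|y'$
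and $x'|y$ with $x|y$ and $x'|y'$. Multiply on the right by $u_r$ in
the segment $x$ and by $u^r$ in the segment $x'$, and sum over $r$.
This defines a chain map $\langle N\rangle\to\langle N'\rangle$,
called a \emph{switch}. It commutes with bimodule maps of any degree
applied to a label, and with switches and mergers at other joints.
\end{lem}

\begin{proof}
Use the same letters for elements of the labels. By \eqref{casimir},
\[ \sum_r(xau_r\otimes y)\otimes(x'u^r\otimes y')
=\sum_r(xu_r\otimes y)\otimes(x'u^r\otimes ay') \]
in $\langle N'\rangle$. So the relation at $x|y'$ is respected, and by
symmetry so is the one at $x'|y$. It does not matter if $y$ or $y'$ is
the same segment as $x$ or $x'$, since left and right actions commute.
The relations at other joints and the remaining claims follow because
multiplication at one end of a segment commutes with the differential,
with bimodule maps, and with multiplication at any other end.
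\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a homogeneous map $F$, let
$F^\vee(\xi)=(-1)^{|F||\xi|}\xi\circ F$ be its graded dual. The
pairing
\[ \big(f,\ a_0[a_1|\dots|a_n]\big)\longmapsto
(-1)^{n(n+1)/2}\tr\big(a_0f(a_1,\dots,a_n)\big) \]
identifies $\HC$ with the dual complex $(C^\vee,-d^\vee)$. As $C$ is
non-negatively graded and finite dimensional in each degree, it also
identifies their tensor powers. Duality preserves the differentials
and tensor products of maps, and
$(GF)^\vee=(-1)^{|F||G|}F^\vee G^\vee$. We will therefore set
$\alpha(s)=\Phi(s)^\vee$, for maps
$\Phi(s):C^{\otimes l}\to C^{\otimes k}$ of degree $|s|$ which are
compatible with tensor products and permutations and satisfy
\begin{equation}\label{goal}
[d,\Phi(s)]=\Phi(\partial s),\qquad
\Phi(s')\Phi(s)=(-1)^{|s||s'|}\,\Phi(s\circ s').
\end{equation}

\medskip
{\it Step I: Construction of $\Phi$}

Let $s$ be a diagram. Take one segment for each corner, labelled $A$,
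and one for each arc $e$, labelled for now by any complex of bimodules
$M_e$. Following the output circles arranges these segments into a
necklace $\Out(s)$. Following the input circles, through all the
corners at each of their vertices, gives a necklace $\In(s)$.

Let $x,y$ be the corners just before and after one end of a chord, and
$x',y'$ those at its other end. Then $\Out(s)$ has the joints $x|y'$
and $x'|y$. Switch them, for every chord. The result is $\In(s)$,
together with one circle of corners around each inner vertex. Such a
circle contributes a factor $A/[A,A]$, to which we apply $\tr$. This
defines a chain map
\[ R_s:\langle\Out(s)\rangle\longrightarrow\langle\In(s)\rangle . \]
By Lemma \ref{switch}, it has the following \emph{naturality}
property.
\begin{quote}
The map $R_s$ commutes with every bimodule map applied to a label
$M_e$. Taking $M_e=M\otimes_AM'$ has the same effect as subdividing
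$e$ by a bare vertex. If $e$ is not a loop, taking $M_e=A$ has the
same effect as collapsing $e$.
\end{quote}

Now label all arcs by $B$. An output circle with $q$ arcs, read from
its marked corner, gives $B^q/[A,B^q]$, and $\Delta^{(q)}$ induces a
map from $C$ to this complex. Together these form a chain map
$D_s:C^{\otimes l}\to\langle\Out(s)\rangle$. If $v_1,\dots,v_{|s|}$
are the free vertices in their given order, put
\[ J_s=\mu_{v_1}\cdots\mu_{v_{|s|}}:
\langle\In(s)\rangle\longrightarrow C^{\otimes k},
\qquad\quad \Phi(s)=J_sR_sD_s. \]
By construction, $\Phi$ sends disjoint unions to tensor products, and
permutation diagrams to the corresponding permutations.

\medskip
{\it Step II: $\Phi$ respects the relations}

Relation (a) of Definition \ref{def-S} follows from \eqref{anti}.

For (b), let $v$ be a bare vertex. Erasing it gives a diagram $\bar s$
in which the two arcs at $v$ form one arc $e$. Write $\Delta_e$ for
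$\Delta$ applied to this arc. Coassociativity gives
$D_s=\Delta_eD_{\bar s}$, and so, by naturality and Lemma
\ref{words}(i),
\[ \Phi(s)=\pm J_{\bar s}\,\mu_v\Delta_e\,R_{\bar s}D_{\bar s}=0 . \]

For (c), let a chord $c$ join an inner vertex $z$ to a different
vertex, and perform the switch at $c$ last. Just before this switch,
the corners at $z$ form a string between the corners $x,y$ adjacent to
the other end of $c$. This is the necklace obtained from $\Out(s/c)$
by all of its switches. If $a\in A$ is the product along the string,
the last switch and the trace at $z$ give
\[ x\otimes a\otimes y\ \longmapsto\
\sum_r\tr(au^r)\,xu_r\otimes y=xa\otimes y . \]
This only absorbs a segment labelled $A$. Hence $R_s=R_{s/c}$, while
$D_s$ and $J_s$ are unaffected by the contraction.

\medskip
{\it Step III: $\Phi$ respects differentials}

Take the standard order, so that $J_s$ is induced by
$\mu^{(p_1)}\otimes\dots\otimes\mu^{(p_k)}$. Since $R_s$ and $D_s$ are
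chain maps, Lemma \ref{words}(ii) gives
\[ [d,\Phi(s)]=[d,J_s]\,R_sD_s=\sum_{i:\,p_i>0}\ \sum_{j=0}^{p_i}
(-1)^{p_1+\dots+p_{i-1}+j}\,J_{s/e_{ij}}\,\eps_{e_{ij}}R_sD_s, \]
where $\eps_e$ is $\eps$ applied to the arc $e$. Now
$\eps_eR_s=R_{s/e}\,\eps_e$ by naturality, and $\eps_eD_s=D_{s/e}$
because $\eps$ is the counit. By \eqref{boundary}, the sum is
$\Phi(\partial s)$.

\medskip
{\it Step IV: $\Phi$ respects compositions}

In the middle of $\Phi(s')\Phi(s)$ stands the map $D_{s'}J_s$. On its
$i^{th}$ tensor factor it is induced by $\Delta^{(q)}\mu^{(p)}$, where
$p$ counts the free vertices on the $i^{th}$ input circle of $s$, and
$q$ the arcs on the $i^{th}$ output circle of $s'$. For $q\geq1$, the
shuffles in Lemma \ref{words}(iii) are exactly the placements of these
$p$ vertices on these $q$ arcs. For $q=0$, the map is $\eps$ if $p=0$
and vanishes otherwise, again as in the definition of a gluing. Thus
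\[ D_{s'}J_s=\sum_t J^tD^t, \]
summed over the gluings $t$. Here $D^t$ applies $\Delta^{(n)}$ to each
arc of $s$, where $n\geq0$ is the number of arcs of $t$ which it
covers, and $J^t=\mu_{v_1}\cdots\mu_{v_{|s|}}$ joins at the free
vertices of $s$.

The map $D^t$ consists of bimodule maps on the arcs of $s$, and $J^t$
consists of bimodule maps on the arcs of $s'$. By naturality they
commute with $R_s$ and $R_{s'}$, respectively. Therefore
\[ \Phi(s')\Phi(s)=\sum_t J_{s'}R_{s'}J^tD^tR_sD_s
=\sum_t\,(J_{s'}J^t)\,(R_{s'}R_s)\,(D^tD_s). \]
In the last expression, each arc of $s$ or $s'$ is labelled by the
tensor product of the copies of $B$ on the arcs of $t$ which it
covers. We identify the three factors.

First, $D^tD_s=D_t$ by coassociativity and the counit property.
Second, the chords and inner vertices of $t$ are those of $s$ together
with those of $s'$. So $R_{s'}R_s$ performs each switch and each trace
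of $t$ once, and equals $R_t$. Third, $J_{s'}J^t$ is the product of
the $\mu_v$ over all free vertices of $t$, with those of $s'$ written
first. By \eqref{anti} it equals $(-1)^{|s||s'|}J_t$. In view of
\eqref{composition}, this proves \eqref{goal}, and hence the theorem.
\end{proof}

\begin{exam}
Let $s$ consist of two circles without free vertices, joined by one
chord, with the marked corner just before the arc of the first circle.
Then
\[ \Phi(s)\big(a_0[a_1|\dots|a_n]\big)=\sum_{j,r}
u_ra_0[a_1|\dots|a_j]\otimes u^r[a_{j+1}|\dots|a_n], \]
and $\alpha(s)$ is the cup product. If $s$ is a single circle with no
chords and one free vertex, which carries the marked corner, then
\[ \Phi(s)\big(a_0[a_1|\dots|a_n]\big)=\sum_{j}(-1)^{n(j+1)}\,
[a_{j+1}|\dots|a_n|a_0|\dots|a_j]. \]
This is Connes' operator, whose dual is the $BV$ operator.
\end{exam}

\section{The Commutative Case}

From now on $A$ is also commutative. This allows segments to be read
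in either direction.

\begin{obs}\label{observations}\
\begin{itemize}
\item[(i)] A bimodule is now a space with two commuting $A$-module
structures, one for each end of a segment. So $\langle N\rangle$ makes
sense when a joint is allowed to link any two ends. Define a switch by
multiplying by $u_r$ at one new joint and by $u^r$ at the other. Since
$\sum au_r\otimes u^r=\sum u_r\otimes au^r$, the actions at all four
ends involved become equal after this multiplication. Hence Lemma
\ref{switch} holds however these ends were linked before.
\item[(ii)] Define the reversal
\[ \rho\big(a[a_1|\dots|a_n]b\big)
=(-1)^{n(n+1)/2}\,b[a_n|\dots|a_1]a. \]
It interchanges the two actions and satisfies $\rho^2=id$ and
$\eps\rho=\eps$. It is a chain map, because $d_{n-j}\rho=(-1)^n\rho
d_j$ in degree $n$. On $B^q$, let $\rho$ reverse each factor and the
order of the factors. With the Koszul sign, its sign in total degree
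$n$ is again $(-1)^{n(n+1)/2}$. It follows that
\[ \Delta\rho=\rho\Delta,\qquad\quad \mu\rho=-\rho\mu . \]
For the second identity, apply $\mu\rho$ and $\rho\mu$ to $x\otimes y$
of total degree $n$. Both give the same word, with $(-1)^{n(n+1)/2}$
multiplied by $(-1)^{|y|}$ and by $(-1)^{|x|+n+1}=-(-1)^{|y|}$,
respectively.
\end{itemize}
\end{obs}

\begin{defn}[Sullivan Chord Diagrams]
A \emph{Sullivan chord diagram} is defined as in Section
\ref{diagrams}, except that a chord may be thickened with a half
twist, and each output circle is given either orientation. An arc or
corner is \emph{backward} if its output circle passes it
counterclockwise. To \emph{flip} a vertex is to reverse the order of
its corners and chord ends, and to add a half twist at each of these
ends. Two half twists on a chord cancel.
\end{defn}

These diagrams span the PROP $C_\ast\mathcal S$ of
\cite[Section 4]{TZ}. The relations are those of Definition
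\ref{def-S}, with (c) applied to untwisted chords, together with flips
of inner vertices. The boundary is \eqref{boundary}. In a gluing, a
vertex of $s$ which lands on a backward arc or corner of $s'$ is
flipped. Each flipped free vertex contributes a factor $-1$, since its
coordinate along the circle changes direction.

\begin{thm}\label{main-comm}
If, in addition, $A$ is commutative, then the action extends to the
PROP $C_\ast\mathcal S$ of all Sullivan chord diagrams.
\end{thm}

\begin{proof}
Define $J_s$ as before, $R_s$ by Observation \ref{observations}(i),
and $D_s$ by cutting along each output circle in its own direction.
Let $\rho_s$ apply $\rho$ to every backward arc, and put
\[ \Phi(s)=J_s\,R_s\,\rho_s\,D_s . \]
Flipping an inner vertex changes neither the way the ends of the
segments are linked nor the product around that vertex, so it does not
change $\Phi(s)$. Steps II and III apply with $R_s\rho_s$ in place of
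$R_s$, because $\rho$ is a chain map which commutes with $\Delta$ and
$\eps$.

In Step IV, the map $D^t$ commutes with $\rho_s$. Moving $J^t$ past
$\rho_{s'}$ produces a factor $-1$ for each free vertex of $s$ on a
backward arc of $s'$, which is the sign in the composition rule.
Finally, $\rho$ turns a segment around while preserving the action at
each of its ends, so it commutes with switches. An arc of $t$ is
backward precisely when it lies on a backward arc of exactly one of
$s$ and $s'$. Since $\rho^2=id$, we obtain
$R_{s'}\rho_{s'}R_s\rho_s=R_t\rho_t$. Thus \eqref{goal} holds, and
$\alpha(s)=\Phi(s)^\vee$ is the required action.
\end{proof}

\end{document}
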